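\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ok}{\overline{k}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{On simple commutative algebras in twisted centres\\ of finite group schemes}
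\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify simple commutative algebras in the twisted Drinfeld centre of a finite group scheme over an arbitrary field, together with their homomorphisms and their local modules. We determine which of them are etale and which are Lagrangian. A Lagrangian algebra has an invariant in $H^3(k,\Gm)$, which can be non-zero even for an ordinary finite group with the trivial cocycle.
\end{abstract}

\tableofcontents

\section{Introduction}

We classify simple commutative algebras in the twisted Drinfeld centre $\Z(G,\alpha)$ of a finite group scheme $G$ over an arbitrary field $k$, and we compute their categories of local modules.
When $G$ is a finite group and $k$ is algebraically closed of characteristic zero, these are the etale algebras, and the answer is the main theorem of Davydov and Simmons \cite{ds} (of Davydov \cite{da} for trivial $\alpha$).
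Hannah, Laugwitz and Ros Camacho \cite{hlr} extended it to algebraically closed fields of any characteristic, still for finite groups and separable algebras.
In the original setting, isomorphisms and embeddings were determined by Lin and Zheng \cite{lz}, and the untwisted case was expressed through relative cohomology by Chinburg and Nikshych \cite{cn}.
For group schemes over an algebraically closed field, Lagrangian algebras can be listed by combining Gelaki's classification of module categories \cite{ge} with a theorem of Shimizu and Yadav \cite[Theorem 1]{sy}, and every simple commutative algebra embeds in a Lagrangian one by Ostrik and Utiralova \cite[Theorem 5.13]{ou}.
We know of no earlier classification of the non-Lagrangian algebras for group schemes, nor of one over a general field.

Here $\Z(G,\alpha)$ is the monoidal centre of the category of coherent sheaves on $G$ under convolution, with associativity twisted by a 3-cocycle $\alpha:G^3\to\Gm$ (see \cite{ge,gs,ag}).
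It need not be semisimple, and then separability is too strong a condition on an algebra. We require only simplicity, which over an algebraically closed field means that the algebra is indecomposable and exact \cite[Theorem 7.1]{csz}.
We also allow $G$ to be a finite transitive groupoid (section \ref{cat}). This cannot be avoided: over $\mathbb R$, local modules over an etale algebra in the centre of a finite group need not form the twisted centre of any group scheme (section \ref{exa}).

The classification has two steps. The trivial degree part of a connected simple commutative algebra is the algebra of functions on a homogeneous space $Y$, possibly non-reduced and without rational points. Its local modules form the twisted centre of the action groupoid $G\ltimes Y$ (section \ref{step1}). In that centre the algebra becomes a twisted group algebra of a normal subgroup scheme $F$ (section \ref{step2}). Such twisted group algebras correspond to the ways of descending $\alpha$ along the quotient $\pi$ by $F$, that is, to solutions of
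$$\alpha=d\psi\cdot\pi^*\oa$$
(section \ref{desc}). Thus isomorphism classes of algebras are in bijection with isomorphism classes of triples $(Y,F,\psi)$ (theorem \ref{main}), and local modules form the centre of the quotient groupoid twisted by $\oa$ (theorem \ref{local}). Over an algebraically closed field the labels are subgroup schemes $F\unlhd H\subset G$ with a 2-cochain $\psi$ of $H$, and the local modules form $\Z(H/F,\oa)$ (corollary \ref{closed}).
The algebra is etale exactly when $Y$ is etale and $F$ is linearly reductive (theorem \ref{sep}). It is Lagrangian exactly when $F$ is the whole stabiliser. In that case $\oa$ survives as a class in $H^3(k,\Gm)$, which obstructs the usual description of the algebra by a coboundary for $\alpha$ (theorem \ref{lagr}). The obstruction can be non-zero (section \ref{exa}).

The two-step plan and the cocycle formulas of section \ref{cat} come from \cite{da,ds}. Descending $\alpha$ by a monoidal functor is the point of view of \cite{lz}, and the relative cohomology in theorem \ref{coh} extends that of \cite{cn}. Loop groupoids were applied to twisted doubles by Willerton \cite{wi}, and transitive groupoids are Deligne's tool for Tannakian categories without a fibre functor \cite{de}. The group $H^3(k,\Gm)$ appears in the work of Sanford and Snyder on invertible fusion categories \cite{ss}.
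The arguments of \cite{ds} rely on the decomposition into homogeneous components, on the trace form, and on a section of $H\to H/F$. None of these is available in general, and we replace them by a socle argument and by faithfully flat descent. We do not treat the results of \cite{ds} on full centres and characters.

\section{Preliminaries}

Let $k$ be any field and $\ok$ its algebraic closure. Apart from $\Gm$ and its extensions, schemes are finite over the ground field, and modules are finite dimensional. A point of a scheme is a point with values in an arbitrary finite dimensional commutative algebra. Thus an identity between functions of points is an identity in a coordinate ring.

\subsection{Commutative algebras and local modules}

Let $A$ be a commutative algebra with multiplication $\mu$ in an abelian braided category $\C$ with unit $I$ and right exact tensor product. It is {\em simple} if it has exactly two ideals. Right ideals of $A$ are two-sided, so this says that $A$ is a simple object of the category $\C_A$ of right modules. It is {\em connected} if $\Hom(I,A)=k$, {\em separable} if $\mu$ has a bimodule section, and {\em etale} if it is simple and separable.

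A right module with action $\nu$ is {\em local} if $\nu c_{A,M}c_{M,A}=\nu$. Local modules form a braided category $\C_A^\loc$ \cite{pa}. The algebra is {\em Lagrangian} if all local modules are sums of copies of $A$. The next statement is formal; see \cite{ffrs} and \cite[Section 2.3]{ds}.

\begin{lem}\label{stages}
Let $R$ be a commutative algebra in $\C$. A commutative algebra in $\C_R^\loc$ is the same as a commutative algebra $A$ in $\C$ with a homomorphism $R\to A$. The ideals of $A$ are the same in both categories, and $(\C_R^\loc)_A^\loc\simeq\C_A^\loc$ as braided categories.
\end{lem}

Now let $\C$ be only monoidal, and let $B$ be a commutative algebra in the centre $\Z(\C)$, with half-braiding $\sigma_U:U\ot B\to B\ot U$. A right $B$-module $(M,\nu)$ in $\C$ has the left action $\nu\sigma_M^{-1}$. This makes $\C_B$ a monoidal category with unit $B$, and makes $\Pi=-\ot B:\C\to\C_B$ a monoidal functor.

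\begin{theo}[{Schauenburg \cite[Corollary 4.5]{sch}}]\label{schau}
Suppose that $\C$ is cocomplete and that its tensor product preserves colimits. Then there is a braided equivalence $\Z(\C)_B^\loc\simeq\Z(\C_B)$ which does not change the underlying $B$-modules.
\end{theo}

Since underlying modules are unchanged, the theorem also holds for our categories of finite dimensional modules: apply it to modules of all dimensions and restrict.

\begin{lem}\label{counit}
The morphism $\lambda=\mu:\Pi(B)\to B$ is a homomorphism of algebras in $\C_B$, and the following two composites coincide:
\begin{gather*}
\Pi(U\ot B)\simeq\Pi(U)\ot_B\Pi(B)\xrightarrow{1\ot\lambda}\Pi(U),\\
\Pi(U\ot B)\xrightarrow{\Pi(\sigma_U)}\Pi(B\ot U)\simeq\Pi(B)\ot_B\Pi(U)\xrightarrow{\lambda\ot1}\Pi(U).
\end{gather*}
\end{lem}
\begin{proof}
The first composite is $1_U\ot\mu$. Taking $U=B$ shows that multiplicativity of $\lambda$ is associativity of $\mu$, and $\lambda$ is clearly unital. The map $\Pi(B\ot U)\to\Pi(U)$ in the second line is the left action of $B$ on $U\ot B$, which is $(1\ot\mu\sigma_B^{-1})(\sigma_U^{-1}\ot1)$. Since $\mu\sigma_B^{-1}=\mu$, the second composite is also $1_U\ot\mu$.
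\end{proof}

\subsection{Finite groupoids}\label{gpd}

Let $\Gamma\rightrightarrows X$ be a groupoid scheme with source $s$ and target $t$, the product $gh$ being defined when $s(g)=t(h)$. We write $e$ or $e_x$ for identity arrows, $\Gamma_n$ for the scheme of composable $n$-tuples, $\Lambda=\{f\mid s(f)=t(f)\}$ for the group scheme of {\em loops} over $X$, and ${}^gf=gfg^{-1}$. The groupoid is {\em transitive} if $X\neq\emptyset$ and $(t,s):\Gamma\to X\times X$ is faithfully flat. From now on $\Gamma$ is transitive. The case $X=\Spec k$ is that of a finite group scheme.

We often use the following {\em reduction to a point}. Extend scalars to $\ok$, choose $x\in X(\ok)$ and put $T=s^{-1}(x)$. Then $t:T\to X$ is faithfully flat, and the tautological arrow over $T$ identifies the pullback of any $\Gamma$-equivariant module or scheme over $X$ with the constant family given by its fibre at $x$. Hence such objects are flat over $X$, and properties which descend along faithfully flat maps can be checked on the fibre.

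A $\Gamma$-scheme $Y\to X$ is a {\em homogeneous space} if the action groupoid $\Gamma\ltimes Y\rightrightarrows Y$ is transitive. This is so if $Y_x\simeq G/H$ for a subgroup scheme $H$ of $G=\Lambda_x$. Indeed, over $T\times T$ the map $(t,s)$ of $\Gamma\ltimes Y$ becomes the constant family with fibre $G\times Y_x\to Y_x\times Y_x$.

A {\em normal subgroup} of $\Gamma$ is a closed subgroup scheme $F\subset\Lambda$ over $X$ which is stable under conjugation. It is flat over $X$. So the quotient $\oG=\Gamma/F$ exists and is a transitive groupoid over $X$. The projection $\pi:\Gamma\to\oG$ is faithfully flat, and $(g,f)\mapsto(g,gf)$ identifies $\Gamma\times_XF$ with $\Gamma\times_{\oG}\Gamma$.

For $X'\to X$ with $X'\neq\emptyset$, the {\em pullback} $X'\times_X\Gamma\times_XX'$ is a transitive groupoid over $X'$. For a finite subextension $K\subset\ok$, the pullback along $X\times\Spec K\to X$ is called a {\em refinement} and is denoted by
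$$\Gamma^K=\Gamma\times\Spec(K\ot_kK).$$
It is a groupoid over $k$, unlike the scalar extension $\Gamma\ot K$.

\subsection{Cohomology}

The coordinate ring of a finite scheme $S$ is a product of local Artin rings. Hence invertible modules on $S$ are free, and units on a closed subscheme extend to units on $S$. The flat cohomology $H^q(S\ot\ok,\Gm)$ vanishes for $q>0$, since it agrees with etale cohomology. So every class in $H^q(S,\Gm)$, $q>0$, dies over a finite extension of $k$. See \cite[Chapter III]{mi} for these facts and for the spectral sequence of a cover.

\begin{lem}\label{cech}
Let $S'\to S$ be faithfully flat. Every \v Cech 1-cocycle of this cover with values in $\Gm$ is a coboundary. Every \v Cech 2-cocycle becomes a coboundary over a finite extension of $k$.
\end{lem}
\begin{proof}
As $\mathrm{Pic}(S')=0$, the groups $\check H^q(S'/S,\Gm)$ embed in $H^q(S,\Gm)$ for $q=1,2$.
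\end{proof}

Let $C^n(\Gamma)$ be the group of units on $\Gamma_n$ which are normalised, {\em i.e.} equal to $1$ when an argument is an identity. It has the standard differential, for instance
$$db(g,h)=\frac{b(g)b(h)}{b(gh)},\qquad d\psi(g,h,l)=\frac{\psi(h,l)\psi(g,hl)}{\psi(gh,l)\psi(g,h)}.$$
Put $\bC^n(\Gamma)=\varinjlim_KC^n(\Gamma^K)$, and let $H^n(\Gamma)$ be the cohomology of this complex. If $k=\ok$ then $\bC^n(\Gamma)=C^n(\Gamma)$. Pullbacks of a cochain are denoted by the same letter.

\begin{lem}\label{stack}
$H^n(\Gamma)$ is the flat cohomology $H^n([X/\Gamma],\Gm)$ of the quotient stack. If $\Gamma$ has only identity loops, then $H^n(\Gamma)=H^n(k,\Gm)$.
\end{lem}
\begin{proof}
The cover $X\times\Spec K\to[X/\Gamma]$ gives a spectral sequence with $E_1^{pq}=H^q((\Gamma^K)_p,\Gm)$. For $K'\supset K$ the map $(\Gamma^{K'})_p\to(\Gamma^K)_p$ factors through $(\Gamma^K)_p\ot_KK'$. So the rows $q>0$ vanish in the limit over $K$. If all loops are identities, then $\Gamma=X\times X$ and $[X/\Gamma]=\Spec k$.
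\end{proof}

\section{Commutative algebras in twisted centres}

\subsection{Twisted centres of finite groupoids}\label{cat}

Fix a 3-cocycle $\alpha\in C^3(\Gamma)$. Let $\V(\Gamma,\alpha)$ be the category of $\cO(\Gamma)$-modules with the following monoidal structure. The product $U\ot V$ is the $\cO(\Gamma_2)$-module $U\ot_{\cO(X)}V$, pushed forward along the composition $\Gamma_2\to\Gamma$. The unit $I$ is $\cO(X)$, placed on the identity arrows. The associativity constraint $U\ot(V\ot W)\to(U\ot V)\ot W$ is the action of $\alpha\in\cO(\Gamma_3)$.

We keep the language of gradings as a notation. In a formula involving vectors ``of degrees $f,f'$'', a function of $f,f'$ stands for the action of that function on the module.

By the Eilenberg--Watts theorem, a right exact multilinear functor between module categories is determined by its value on the regular modules, with the induced actions of the rings. Natural transformations are the maps of these values which commute with the actions. For example, the natural automorphisms of the $n$-fold tensor product in $\V(\Gamma,\alpha)$, even as a functor to vector spaces, are the units on $\Gamma_n$.

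Define $\Z(\Gamma,\alpha)=\Z(\V(\Gamma,\alpha))$, and set
$$\alpha(g,h|f)=\frac{\alpha(g,{}^hf,h)}{\alpha(g,h,f)\,\alpha({}^{gh}f,g,h)},\qquad
\alpha(g|f,f')=\frac{\alpha(g,f,f')\,\alpha({}^gf,{}^gf',g)}{\alpha({}^gf,g,f')}.$$

\begin{prop}\label{centre}
An object of $\Z(\Gamma,\alpha)$ is an $\cO(\Lambda)$-module $M$ with an $\cO(\Gamma)$-linear isomorphism $s^*M\to t^*M$, $m\mapsto g.m$, which takes degree $f$ to degree ${}^gf$ and satisfies
\begin{equation}\label{proj}
(gh).m=\alpha(g,h|f)\,g.(h.m).
\end{equation}
For $m,n$ of degrees $f,f'$, the action on a tensor product and the braiding are
\begin{equation}\label{tens}
g.(m\ot n)=\alpha(g|f,f')\,g.m\ot g.n,\qquad c(m\ot n)=f.n\ot m.
\end{equation}
\end{prop}
\begin{proof}
Let $\sigma_U:U\ot M\to M\ot U$ be a half-braiding. Naturality of $\sigma_I=1$ says that the two actions of $\cO(X)=\End(I)$ on $M$ agree, so $M$ is a module on $\Lambda$. By Eilenberg--Watts, $\sigma$ amounts to its value on $U=\cO(\Gamma)$, which is an $\cO(\Gamma)$-linear isomorphism $s^*M\to t^*M$. This is a morphism of $\V(\Gamma,\alpha)$ exactly when it takes degree $f$ to degree ${}^gf$. The hexagon for $U=V=\cO(\Gamma)$ is \eqref{proj}, its three associativity constraints giving the three factors of $\alpha(g,h|f)$. The half-braiding of a tensor product gives $\alpha(g|f,f')$ in the same way, and the braiding is the half-braiding of the second factor.
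\end{proof}

Reduction to a point applies to these projectively equivariant modules as well. In particular they are locally free over $X$, and $\Z(\Gamma,\alpha)$ is abelian with exact tensor product.

The {\em support} of $M$ is the closed subscheme of $\Lambda$ defined by its annihilator. The {\em trivial degree part} $M_e$ consists of the vectors killed by the ideal of the identity section $X\subset\Lambda$. Both constructions commute with flat base change on $X$. Hence the support is stable under conjugation and $M_e$ is a subobject. The objects with $M=M_e$ form the symmetric category $\Rep(\Gamma)$ of equivariant modules on $X$.

\begin{lem}\label{morita}
Let $\Gamma'$ be the pullback of $\Gamma$ along $u:X'\to X$, $X'\neq\emptyset$. Then $u^*:\Z(\Gamma,\alpha)\to\Z(\Gamma',\alpha)$ is a braided equivalence preserving trivial degree parts.
\end{lem}
\begin{proof}
The functor is braided monoidal by \eqref{tens}. The function $\alpha(g,h|f)$ is a 2-cocycle of the conjugation groupoid $\Gamma\ltimes\Lambda\rightrightarrows\Lambda$, and so defines a central extension of it by $\Gm$. By \eqref{proj}, $\Z(\Gamma,\alpha)$ is the category of equivariant modules for this extension on which $\Gm$ acts with weight one. The extension attached to $\Gamma'$ is its pullback along $\Lambda\times_XX'\to\Lambda$. The map $t:\Gamma\times_XX'\to X$ is faithfully flat, so every loop of $\Gamma$ is locally conjugate to the image of a loop of $\Gamma'$. Therefore the two extensions have the same quotient stack \cite{st}, and $u^*$ is an equivalence. For the same reason it identifies $\Rep(\Gamma)$ with $\Rep(\Gamma')$, and $M_e$ is the largest subobject of $M$ in $\Rep(\Gamma)$.
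\end{proof}

Thus refinement does not change the category, and $\Z(\Gamma,\alpha)\simeq\Z(\Lambda_x,\alpha)$ for $x\in X(k)$.

\begin{lem}\label{scalars}
Let $A$ be a simple commutative algebra in $\Z(\Gamma,\alpha)$. Then $K=\Hom(I,A)$ is a finite field extension of $k$, and $A$ is a connected simple commutative algebra in $\Z(\Gamma\ot K,\alpha)$ with the same local modules. If $A$ is connected, then $A\ot\ok$ is connected and simple in $\Z(\Gamma\ot\ok,\alpha)$.
\end{lem}
\begin{proof}
The commutative ring $K=\End_A(A)$ is a field by Schur's lemma. The category $\Z(\Gamma\ot K,\alpha)$ consists of the modules over $I\ot_kK$, all of which are local, so lemma \ref{stages} applies.

Let $A$ be connected and let $K'/k$ be finite. Since $A$ is a simple $A$-module with endomorphism ring $k$, the submodules of $A\ot_kK'$ are the $A\ot_kW$ for subspaces $W\subset K'$. Only $W=0$ and $W=K'$ are stable under $K'$. Every ideal of $A\ot\ok$ is defined over some $K'$, and $\Hom$ commutes with extension of scalars.
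\end{proof}

It is therefore enough to classify connected algebras.

\subsection{Simple algebras in trivial degree and their modules}\label{step1}

For a commutative algebra $A$ in $\Z(\Gamma,\alpha)$, the subalgebra $A_e$ is a commutative algebra in $\Rep(\Gamma)$. So $A_e=\cO(Y)$ for a $\Gamma$-scheme $Y$. The next lemma is classical for $A=A_e$.

\begin{lem}\label{homog}
If $A$ is connected and simple, then $Y$ is a homogeneous space.
\end{lem}
\begin{proof}
By lemmas \ref{morita} and \ref{scalars} and reduction to a point, we may assume that $k=\ok$ and that $\Gamma=G$ is a group scheme. The characteristic function of the union of the components of $Y$ meeting a given $G(k)$-orbit is $G$-invariant. As $A$ is connected, $G(k)$ is transitive on $Y(k)$. Let $H$ be the stabiliser of a point of $Y(k)$. The orbit map $G/H\to Y$ is a monomorphism of finite schemes, hence a closed embedding. Its ideal $J$ is $G$-stable, and is nilpotent because the embedding is bijective on $k$-points. If $J\neq0$, then $JA=A$ by simplicity, and so $J^nA=A$ for all $n$. This is impossible, so $Y=G/H$.
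\end{proof}

\begin{prop}\label{loc1}
For a homogeneous space $Y$ there is a braided equivalence
$$\Z(\Gamma,\alpha)^\loc_{\cO(Y)}\simeq\Z(\Gamma\ltimes Y,\alpha),$$
which does not change underlying vector spaces or trivial degree parts.
\end{prop}
\begin{proof}
Since $\alpha$ is normalised, an $\cO(Y)$-module in $\Z(\Gamma,\alpha)$ is a module $M$ on $\Lambda\times_XY$ with an action of $\Gamma\ltimes Y$ satisfying \eqref{proj}. For $m$ of degree $f$ and $a\in\cO(Y)$, the double braiding sends $m\ot a$ to $m\ot f.a$. So $M$ is local if and only if it is killed by all the functions $a(y)-a(f^{-1}y)$. These define the subscheme $\{(f,y)\mid fy=y\}$ of loops of $\Gamma\ltimes Y$. The product of local modules is the ordinary tensor product over $\cO(Y)$. The associativity, action and braiding induced on it are those of proposition \ref{centre} for $\Gamma\ltimes Y$. Finally, the identity loops of $\Gamma\ltimes Y$ are the preimage of the identity loops of $\Gamma$.
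\end{proof}

\subsection{Simple algebras trivial in trivial degree}\label{step2}

In the next two lemmas $k$ is algebraically closed, $H$ is a finite group scheme, and $B$ is a simple commutative algebra in $\Z(H,\alpha)$ with $B_e=k$. We write $\V=\V(H,\alpha)$. Its simple objects are the one-dimensional modules $I(h)$, $h\in H(k)$, and they are invertible.

\begin{lem}\label{division}
$B$ is a simple object of $\V_B$.
\end{lem}
\begin{proof}
Write $B=\bigoplus_{h\in H(k)}B^h$, where $B^h$ is the localisation at $h$. Then $B^hB^l\subset B^{hl}$. Multiplication of $\cO(H)$-submodules of $B$ is associative, because $\alpha$ preserves their triple tensor products. The socle of $B^e$ is $B_e=k$, so every non-zero submodule of $B^e$ contains $1$.

Let $S=\{h\mid 1\in B^hB^{h^{-1}}\}$. Then $B^hB^{h^{-1}}=0$ for $h\notin S$. If $h\in S$, then $B^h(B^{h^{-1}}B^h)B^{h^{-1}}\neq0$, and hence $h^{-1}\in S$.

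Put $J=\bigoplus_{h\notin S}B^h$. The set $S$ is stable under conjugation in $H(k)$. So the union of the components of $H$ outside $S$ is stable under conjugation by $H$, and $J$ is a subobject of $B$ in $\Z(H,\alpha)$. If $h\notin S$ and $hl\in S$, then
$$B^hB^l\subset B^h\big(B^lB^{(hl)^{-1}}\big)B^{hl}\subset B^hB^{h^{-1}}B^{hl}=0.$$
Thus $J$ is an ideal. It does not contain $1$, so $J=0$.

Now let $U\neq0$ be a right ideal of $B$ in $\V$. Then $U^h\neq0$ for some $h\in S$. Since $U^h\subset U^hB^{h^{-1}}B^h$, the submodule $U^hB^{h^{-1}}$ of $B^e$ is non-zero. Hence $1\in U$.
\end{proof}

\begin{lem}\label{support}
The support $F$ of $B$ is a subgroup scheme of $H$, and $B^*\simeq\cO(F)$ as $\cO(H)$-modules. Left multiplication by a non-zero eigenvector of $\cO(H)$ in $B$ is injective.
\end{lem}
\begin{proof}
By lemma \ref{division} the $B$-modules $I(h)\ot B$ are simple. An eigenvector of weight $h$ gives a non-zero map $I(h)\ot B\to B$, which proves the last statement. Moreover
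$$\Hom_\V(I(h),B)=\Hom_B(I(h)\ot B,B)$$
has dimension at most one. So the socle of $B$ is multiplicity free, the dual module $B^*$ is cyclic, and $B^*\simeq\cO(F)$.

Let $n=\dim B$. The space $\Hom_B(B\ot B,B)=\End_\V(B)=\cO(F)$ has dimension $n$. Since $B$ is a simple module with endomorphism ring $k$, a basis of this space gives a surjection $B\ot B\to B^{\oplus n}$. It is bijective by dimension. Thus the ideal of $F$, acting through the coproduct, kills the faithful $\cO(F\times F)$-module $B\ot B$. This means that $F$ is closed under multiplication. It contains $e$, since $1\in B$. The map $(f,f')\mapsto(f,ff')$ is a closed embedding of the finite scheme $F\times F$ in itself, hence an isomorphism. So $F$ is a subgroup scheme.
\end{proof}

We return to arbitrary $k$ and $\Gamma$. For a module on $X$ write $M^\vee=\Hom_{\cO(X)}(M,\cO(X))$. Let $F$ be a normal subgroup of $\Gamma$. A point $f$ of $F$ over a point $x$ of $X$ gives the evaluation functional $\delta_f\in x^*\cO(F)^\vee$, an eigenvector of degree $f$. For the tautological point this is the canonical element of $\cO(F)^\vee\ot_{\cO(X)}\cO(F)$. Hence multilinear maps on $\cO(F)^\vee$ may be defined, and compared, by their values on the $\delta_f$.

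Let $\gamma$ be a normalised unit on $F\times_XF$ and $\eps$ a unit on $\Gamma\times_XF$. We call $(\gamma,\eps)$ {\em admissible} if
\begin{align}
d\gamma&=\alpha|_F,\label{a1}\\
\eps_{gh}(f)&=\alpha(g,h|f)\,\eps_g({}^hf)\,\eps_h(f),\label{a2}\\
\gamma(f,f')\,\eps_g(ff')&=\alpha(g|f,f')\,\eps_g(f)\,\eps_g(f')\,\gamma({}^gf,{}^gf'),\label{a3}\\
\gamma(f,f')&=\eps_f(f')\,\gamma({}^ff',f).\label{a4}
\end{align}
Let $k[F,\gamma,\eps]$ be the module $\cO(F)^\vee$ with unit $\delta_e$ and with
\begin{equation}\label{tga}
\delta_f\delta_{f'}=\gamma(f,f')\,\delta_{ff'},\qquad g.\delta_f=\eps_g(f)\,\delta_{{}^gf}.
\end{equation}
By proposition \ref{centre}, the four conditions say, in order, that the product is associative, that the action satisfies \eqref{proj}, that the product is equivariant, and that it is commutative.

\begin{prop}\label{ttd}
Up to isomorphism, the simple commutative algebras $B$ in $\Z(\Gamma,\alpha)$ with $B_e=I$ are exactly the $k[F,\gamma,\eps]$ with $F$ normal and $(\gamma,\eps)$ admissible. Two of them, given by $(F,\gamma,\eps)$ and $(F',\gamma',\eps')$, are isomorphic if and only if $F=F'$ and there is a unit $c$ on $F$ with
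\begin{equation}\label{iso}
\gamma(f,f')\,c(ff')=\gamma'(f,f')\,c(f)\,c(f'),\qquad \eps_g(f)\,c({}^gf)=\eps'_g(f)\,c(f).
\end{equation}
\end{prop}
\begin{proof}
The trivial degree part of $k[F,\gamma,\eps]$ is $\cO(X)\delta_e$. After reduction to a point, a non-zero ideal contains an eigenvector $\delta_f$ with $f\in F(\ok)$. It then contains the non-zero scalar $\delta_f\delta_{f^{-1}}$. So the algebra is simple.

Conversely, let $B$ be simple and commutative with $B_e=I$, and let $F$ be its support. The algebra is connected, since $\End(I)=k$ in $\Z(\Gamma,\alpha)$. By lemmas \ref{morita} and \ref{scalars}, lemma \ref{support} applies to the fibre of $B$ at every $x\in X(\ok)$. By reduction to a point, $F$ is a normal subgroup and $B^\vee$ is an invertible $\cO(F)$-module. It is therefore free, and we identify $B$ with $\cO(F)^\vee$. Rescaling by a unit on $X$, we arrange that $1=\delta_e$.

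The dual of the multiplication is a map $\cO(F)\to\cO(F\times_XF)$ which is linear over $\cO(F)$, acting on the target through the coproduct. It is determined by the image $\gamma$ of $1$, and this gives the first formula in \eqref{tga}. By the last statement of lemma \ref{support}, $\gamma$ does not vanish at any $\ok$-point, so it is a unit. It is normalised because $\delta_e=1$. The action differs from conjugation by an automorphism of the structure sheaf of $\Gamma\times_XF$, that is, by a unit $\eps$. The pair $(\gamma,\eps)$ is admissible because $B$ is a commutative algebra.

Isomorphic algebras have equal supports. The automorphisms of the module $\cO(F)^\vee$ are the maps $\delta_f\mapsto c(f)\delta_f$ for units $c$, and \eqref{iso} expresses multiplicativity and equivariance.
\end{proof}

\subsection{Descent of the cocycle}\label{desc}

Fix a normal subgroup $F$, with quotient $\pi:\Gamma\to\oG$. For $\psi\in C^2(\Gamma)$ put
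\begin{equation}\label{psi}
\gamma^\psi=\psi|_{F\times_XF},\qquad \eps^\psi_g(f)=\frac{\psi(g,f)}{\psi({}^gf,g)}.
\end{equation}
If $\alpha=d\psi\cdot\alpha'$, then the identity functor $\Phi$, with $\Phi(U\ot V)\to\Phi(U)\ot\Phi(V)$ given by $\psi$, is a monoidal equivalence $\V(\Gamma,\alpha)\to\V(\Gamma,\alpha')$. We call it a {\em gauge equivalence}. The induced equivalence of centres divides $(\gamma,\eps)$ by $(\gamma^\psi,\eps^\psi)$. The pair $(1,1)$ is admissible for any cocycle $\pi^*\oa$ with $\oa\in C^3(\oG)$, since $\pi^*\oa$ equals $1$ when an argument lies in $F$. Hence every solution of
\begin{equation}\label{descent}
\alpha=d\psi\cdot\pi^*\oa
\end{equation}
gives an algebra $k[F,\psi]=k[F,\gamma^\psi,\eps^\psi]$ in $\Z(\Gamma,\alpha)$. We now show that, after refinement, there are no others.

\begin{prop}\label{modules}
Let $B=k[F,\gamma,\eps]$. After replacing $\Gamma$ by a refinement, there is a solution of \eqref{descent} such that $B\simeq k[F,\psi]$ and $\V(\Gamma,\alpha)_B\simeq\V(\oG,\oa)$ as monoidal categories.
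\end{prop}
\begin{proof}
{\em The category of modules.} A right action of $B$ on $M\in\V(\Gamma,\alpha)$ is given by the operator $m\mapsto m\delta_f$, which takes degree $g$ to degree $gf$. Equivalently, it is a map $\rho:p_1^*M\to p_2^*M$ on $\Gamma\times_XF=\Gamma\times_{\oG}\Gamma$. The module axioms say that $\rho$ is the identity on the diagonal and that $\rho_{23}\rho_{12}=\beta\rho_{13}$, where
$$\beta(g,gf,gff')=\frac{\gamma(f,f')}{\alpha(g,f,f')}.$$
The \v Cech differential of $\beta$ is
$$d\gamma(f,f',f'')\,\frac{\alpha(g,ff',f'')\,\alpha(g,f,f')}{\alpha(gf,f',f'')\,\alpha(g,f,f'f'')}=\frac{d\gamma(f,f',f'')}{\alpha(f,f',f'')}=1.$$
By lemma \ref{cech}, $\beta$ is a coboundary over some finite extension $K$. The cover $\Gamma^K\to\oG^K$ is the base change of $\pi$ to $K\ot_kK$. So after refinement $\beta=b_{23}b_{13}^{-1}b_{12}$, and $b=1$ on the diagonal because $\beta$ is. Then $\rho$ is an action if and only if $b^{-1}\rho$ is a descent datum. Thus $\V(\Gamma,\alpha)_B$ is equivalent to the category of $\cO(\oG)$-modules, and the forgetful functor becomes $\pi^*$.

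We have $\pi^*=\Hom_{\cO(\oG)}(\omega,-)$, where $\omega=\Hom_{\cO(\oG)}(\cO(\Gamma),\cO(\oG))$. The dual of a finite projective commutative Hopf algebra is an invertible module over it \cite{pa2}, and $\pi$ is an $F$-torsor. So $\omega$ is an invertible $\cO(\Gamma)$-module, and hence is free. Therefore the free module functor $\Pi$, being left adjoint to $\pi^*$, is isomorphic to $\pi_*$.

{\em The tensor product.} Transport $\ot_B$ to a right exact product $\odot$ of $\cO(\oG)$-modules, with unit $\pi_*I=I$. Then $\pi_*$ is monoidal. The functor $\odot$ is determined by the module $N=\cO(\oG)\odot\cO(\oG)$ on $\oG\times\oG\times\oG$. The pullback of $N$ to $\Gamma\times\Gamma\times\oG$ is
$$\pi_*\cO(\Gamma)\odot\pi_*\cO(\Gamma)\simeq\pi_*(\cO(\Gamma)\ot\cO(\Gamma))=\cO(\Gamma_2),$$
where $\Gamma_2$ is embedded by $(g,h)\mapsto(g,h,\pi(gh))$. This subscheme is the preimage of the graph $\oG_2$ of composition. By faithful flatness $N$ is an invertible module on $\oG_2$, and so $N\simeq\cO(\oG_2)$. This identifies $\odot$ with convolution.

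The unit constraints are now given by units $l,r$ on $\oG$ which agree on identity arrows. Adjusting the identification by the unit $r(g)l(h)/l(e_{s(g)})$ on $\oG_2$, we make them both $1$. The associativity constraint is then a normalised 3-cocycle $\oa$ of $\oG$, so that $\V(\Gamma,\alpha)_B\simeq\V(\oG,\oa)$. The structure isomorphism $\pi_*(U\ot V)\to\pi_*U\ot\pi_*V$ is a normalised unit $\psi$ on $\Gamma_2$, and its coherence axiom is \eqref{descent}.

{\em The algebra.} The morphism $\lambda:\pi_*B\to I$ of lemma \ref{counit} is an $\cO(X)$-linear functional on $B$, that is, a function $\lambda(f)$ on $F$. That lemma says that $\lambda(e)=1$ and
$$\gamma(f,f')\,\lambda(ff')=\psi(f,f')\,\lambda(f)\,\lambda(f'),\qquad
\psi(g,f)\,\lambda(f)=\eps_g(f)\,\psi({}^gf,g)\,\lambda({}^gf).$$
Taking $f'=f^{-1}$ shows that $\lambda$ is a unit. The two identities are \eqref{iso} for $c=\lambda$ and $(\gamma',\eps')=(\gamma^\psi,\eps^\psi)$.
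\end{proof}

Define
$$\Psi(\Gamma,F,\alpha)=\frac{\{\psi\in\bC^2(\Gamma)\mid \alpha/d\psi\in\pi^*\bC^3(\oG)\}}{d\bC^1(\Gamma)\cdot\pi^*\bC^2(\oG)}.$$
Since $\pi^*$ is injective on cochains, $\psi$ determines the cocycle $\oa$ in \eqref{descent}. If $\psi$ is defined on $\Gamma^K$, we regard $k[F,\psi]$ as an algebra in $\Z(\Gamma,\alpha)$ by lemma \ref{morita}.

\begin{theo}\label{coh}
The assignment $\psi\mapsto k[F,\psi]$ is a bijection from $\Psi(\Gamma,F,\alpha)$ to the set of isomorphism classes of simple commutative algebras $B$ in $\Z(\Gamma,\alpha)$ with $B_e=I$ and support $F$.

The map $\Psi(\Gamma,F,\alpha)\to H^3(\oG)$, $\psi\mapsto[\oa]$, has as its image the set of classes which pull back to $[\alpha]$. Its non-empty fibres are torsors over $H^2(\Gamma)/\pi^*H^2(\oG)$.
\end{theo}
\begin{proof}
Multiplying $\psi$ by a cochain of $\oG$ does not change \eqref{psi}. Multiplying it by $db$ changes \eqref{psi} as in \eqref{iso}, with $c=b|_F$. So the assignment is well defined. It is surjective by propositions \ref{ttd} and \ref{modules}.

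For injectivity, let $\psi$ be the ratio of two solutions on a common refinement which give isomorphic algebras. Then $d\psi$ comes from $\oG$, so it equals $1$ when an argument lies in $F$. Extend the unit $c$ of \eqref{iso} to a unit on $\Gamma$, and divide $\psi$ by its differential. Now $\gamma^\psi=1$ and $\eps^\psi=1$. The equation $d\psi(g,f,f')=1$ reads
$$\psi(g,f)\,\psi(gf,f')=\psi(g,ff').$$
So $\psi(g,f)$ is a \v Cech 1-cocycle for $\pi$, and by lemma \ref{cech} it equals $b(g)/b(gf)$ for a unit $b$ on $\Gamma$. Dividing $b(g)$ by $b(e_{t(g)})$, we make $b$ normalised. Then $\psi(e,f)=1$ gives $b|_F=1$, and hence $\psi(g,f)=db(g,f)$.

Replace $\psi$ by $\psi/db$. Now $\psi(g,f)=1$, and since still $\eps^\psi=1$, also $\psi(f,g)=1$. The equations $d\psi(g,h,f)=1$ and $d\psi(f,g,h)=1$ become
$$\psi(g,hf)=\psi(g,h),\qquad\psi(fg,h)=\psi(g,h).$$
Thus $\psi$ descends along the faithfully flat map $\Gamma_2\to\oG_2$, which proves injectivity.

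The description of the image restates \eqref{descent}. Two solutions with the same class $[\oa]$ can be given the same cocycle $\oa$ by means of a 2-cochain of $\oG$, and their ratio is then a 2-cocycle. A 2-cocycle lies in $d\bC^1(\Gamma)\cdot\pi^*\bC^2(\oG)$ exactly when its class lies in $\pi^*H^2(\oG)$.
\end{proof}

\subsection{Simple algebras and their local modules}

Let $Y$ be a homogeneous space of $\Gamma$, let $F\subset\Lambda\times_XY$ be a normal subgroup of $\Gamma\ltimes Y$, and let $(\gamma,\eps)$ be admissible for $\Gamma\ltimes Y$. Denote by $A(Y,F,\gamma,\eps)$ the algebra $k[F,\gamma,\eps]\in\Z(\Gamma\ltimes Y,\alpha)$, regarded as an algebra in $\Z(\Gamma,\alpha)$ through proposition \ref{loc1}. Define $A(Y,F,\psi)$ from $k[F,\psi]$ in the same way.

\begin{theo}\label{main}
Let $\Gamma$ be a finite group scheme, or any finite transitive groupoid, over a field $k$, and let $\alpha\in C^3(\Gamma)$ be a cocycle.
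\begin{enumerate}
\item[(i)] Up to isomorphism, the connected simple commutative algebras in $\Z(\Gamma,\alpha)$ are exactly the $A(Y,F,\gamma,\eps)$. An arbitrary simple commutative algebra $A$ has this form over the finite extension $\Hom(I,A)$ of $k$.
\item[(ii)] Homomorphisms $A(Y,F,\gamma,\eps)\to A(Y',F',\gamma',\eps')$ are in bijection with pairs $(u,c)$. Here $u:Y'\to Y$ is a $\Gamma$-map with $u^*F\subset F'$, and $c$ is a unit on $u^*F$ satisfying \eqref{iso}. The homomorphism is invertible if and only if $u$ is invertible and $u^*F=F'$.
\item[(iii)] The assignment $(Y,F,\psi)\mapsto A(Y,F,\psi)$, where $\psi\in\Psi(\Gamma\ltimes Y,F,\alpha)$, is a bijection between isomorphism classes of such triples and isomorphism classes of connected simple commutative algebras in $\Z(\Gamma,\alpha)$.
\end{enumerate}
\end{theo}
\begin{proof}
(i) Let $A$ be connected and simple. By lemma \ref{homog}, $A_e=\cO(Y)$ for a homogeneous space $Y$. By lemma \ref{stages} and proposition \ref{loc1}, simple commutative algebras with this trivial degree part are the same as simple commutative algebras $B$ in $\Z(\Gamma\ltimes Y,\alpha)$ with $B_e=I$. These are connected, and are listed in proposition \ref{ttd}. The second statement is lemma \ref{scalars}.

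(ii) A homomorphism $\phi:A\to A'$ restricts to a map $\cO(Y)\to\cO(Y')$, which defines $u$. It extends to an $\cO(Y')$-linear multiplicative map $u^*A\to A'$. The dual map $\cO(F')\to\cO(u^*F)$ is linear over $\cO(\Lambda\times_XY')$. Let $c$ be the image of $1$.

Take a $\ok$-point $f$ of $u^*F$. The vector $\phi(\delta_f)$ is non-zero, because $\delta_f\delta_{f^{-1}}$ is a non-zero scalar. It is an eigenvector of weight $f$ in a fibre of $\cO(F')^\vee$, and so is a non-zero multiple of evaluation at $f$. Its value on the function $1$ is $c(f)$, so $c(f)\neq0$. Thus $c$ is a unit. The ideal of $F'$ kills $c$, and hence $u^*F\subset F'$ and $\phi(\delta_f)=c(f)\delta_f$. Conversely, this formula defines a multiplicative and equivariant map exactly when \eqref{iso} holds. The criterion for invertibility is clear from the formula.

(iii) This follows from (i), (ii) and theorem \ref{coh} applied to $\Gamma\ltimes Y$.
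\end{proof}

\begin{theo}\label{local}
Let $\Delta=\Gamma\ltimes Y$, and let $\psi\in C^2(\Delta^K)$ satisfy $\alpha=d\psi\cdot\pi^*\oa$ with $\oa\in C^3((\Delta/F)^K)$. Then there is a $k$-linear braided equivalence
$$\Z(\Gamma,\alpha)^\loc_{A(Y,F,\psi)}\simeq\Z\big((\Delta/F)^K,\oa\big).$$
\end{theo}
\begin{proof}
By lemmas \ref{stages} and \ref{morita} and proposition \ref{loc1}, the left side is $\Z(\Delta^K,\alpha)^\loc_{k[F,\psi]}$. By proposition \ref{modules} and theorem \ref{schau}, this is the centre of a refinement of $\Delta/F$, twisted by the cocycle $\oa'$ of some solution $\psi'$ with $k[F,\psi']\simeq k[F,\psi]$. By theorem \ref{coh}, $\oa$ and $\oa'$ differ by a coboundary on a common refinement. A gauge equivalence and lemma \ref{morita} finish the proof.
\end{proof}

Over an algebraically closed field neither groupoids nor refinements are needed.

\begin{corr}\label{closed}
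Let $k$ be algebraically closed and let $G$ be a finite group scheme. Consider triples $(H,F,\psi)$, where $F\unlhd H\subset G$ are subgroup schemes and $\psi\in C^2(H)$ satisfies $\alpha|_H=d\psi\cdot\pi^*\oa$ for some $\oa\in C^3(H/F)$, with $\psi$ taken modulo $dC^1(H)\cdot\pi^*C^2(H/F)$.

These triples are in bijection with isomorphism classes of simple commutative algebras $A$ in $\Z(G,\alpha)$ with a chosen $k$-point of $\Spec A_e$. Isomorphism classes of algebras are the orbits of $G(k)$, acting by moving the point. Moreover $\dim A=|F|\,|G|/|H|$, and
$$\Z(G,\alpha)^\loc_A\simeq\Z(H/F,\oa).$$
\end{corr}
\begin{proof}
All simple commutative algebras are connected, by lemma \ref{scalars}. A pointed homogeneous space is uniquely isomorphic to a unique $G/H$, and $G(k)$ is transitive on its $k$-points. The pullback of $G\ltimes G/H$ to the base point is $H$. Now use lemma \ref{morita}, and apply theorems \ref{coh} and \ref{local} to $H$.
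\end{proof}

\begin{rem}
In characteristic zero, corollary \ref{closed} recovers the classification in \cite[Section 3]{ds}, with formula \eqref{psi} producing the two cochains used there. The equivalence is then automatically ribbon, since both sides carry the unique spherical structure with positive dimensions.
\end{rem}

\section{Etale and Lagrangian algebras}

\subsection{Etale algebras}

A finite group scheme over a field is {\em linearly reductive} if its group algebra is semisimple.

\begin{theo}\label{sep}
The algebra $A=A(Y,F,\gamma,\eps)$ is etale if and only if the map $Y\to X$ is etale and the geometric fibres of $F\to Y$ are linearly reductive.
\end{theo}
\begin{proof}
A bimodule section of $\mu$ is a solution of a system of linear equations. So we may assume that $k=\ok$, and then by lemma \ref{morita} that $\Gamma=G$ and $Y=G/H$.

Suppose that $A$ is separable. For $A$-modules in $\V(G,\alpha)$, the product $M\ot_AN$ is then a natural direct summand of $M\ot N$, so $\ot_A$ is exact. For a two-sided ideal $J$ of $A$ in $\V(G,\alpha)$, the zero map $J/J^2=J\ot_AA/J\to A/J$ is therefore injective, and $J=J^2$. Elements of $A_e$ commute and associate with all of $A$. So the nilradical of $A_e$ generates a nilpotent ideal, and must vanish. Thus $Y$ is reduced.

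Assume now that $Y$ is reduced. The characteristic function of the diagonal of $Y\times Y$ splits the bimodule map $A\ot A\to A\ot_{A_e}A$. Hence $A$ is separable if and only if the corresponding algebra $k[F,\psi]$ in $\Z(H,\alpha)$ is, where $F$ now denotes the fibre at the base point. By a gauge equivalence we may take $\alpha=\pi^*\oa$ and $\psi=1$. The algebra is then the ordinary group algebra $kF$ with the conjugation action, and all cocycle factors on its tensor powers equal $1$.

If $kF$ is separable in $\Z(H,\alpha)$, it is separable over $k$, hence semisimple. Conversely, a semisimple $kF$ has a unique integral $z$ of counit $1$, which is $H$-invariant by uniqueness. The separability element $\sum z_{(1)}\ot S(z_{(2)})$ is $H$-invariant, and it has trivial degree by cocommutativity. So it defines a bimodule section of $\mu$ in $\Z(H,\alpha)$.
\end{proof}

\subsection{Lagrangian algebras}

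\begin{theo}\label{lagr}
Let $G$ be a finite group scheme over a field $k$. The algebra $L=A(Y,F,\psi)$ in $\Z(G,\alpha)$ is Lagrangian if and only if $F=\{(g,y)\mid gy=y\}$. In this case $\oa$ defines a class
$$o(L)\in H^3(k,\Gm),$$
which vanishes if and only if $\psi$ can be chosen with $d\psi=\alpha$. It vanishes whenever $Y(k)\neq\emptyset$.

For a given $Y$, the classes which occur as $o(L)$ are exactly those with the same image as $[\alpha]$ in $H^3([Y/G],\Gm)$. For each of them, the Lagrangian algebras with that class, up to isomorphisms fixing $L_e=\cO(Y)$, form a torsor over the cokernel of $H^2(k,\Gm)\to H^2([Y/G],\Gm)$.
\end{theo}
\begin{proof}
Let $\overline\Delta$ be the groupoid in the conclusion of theorem \ref{local}. If its only loops are identities, then $\Z(\overline\Delta,\oa)=\Rep(\overline\Delta)$ is the category of vector spaces, by descent. Otherwise the loops act non-trivially on the regular representation of $\overline\Delta$, which is therefore not a sum of copies of the unit. This proves the first statement.

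In the Lagrangian case lemma \ref{stack} gives $H^n(\overline\Delta)=H^n(k,\Gm)$ and $H^n(G\ltimes Y)=H^n([Y/G],\Gm)$. If $\oa=d\eta$, then $\psi\cdot\pi^*\eta$ is a coboundary for $\alpha$ and defines the same algebra. Conversely, $d\psi=\alpha$ gives $\oa=1$. A rational point of $Y$ gives a section of $[Y/G]\to\Spec k$ along which the normalised cocycle $\alpha$ is trivial, so then $o(L)=0$. The remaining statements are theorem \ref{coh}.
\end{proof}

\subsection{Examples}\label{exa}

In all three examples $\alpha=1$.

\medskip
\noindent{\bf Frobenius kernels of vector groups.}
Let $k$ be algebraically closed of characteristic $p>2$, and let $G$ be the Frobenius kernel of the additive group of a vector space $V$. The group $G(k)$ is trivial, and subgroup schemes $F\subset H\subset G$ correspond to subspaces $U\subset W\subset V$.

Conditions \eqref{a2} and \eqref{a3} say that $\eps$ is a bicharacter of $H\times F$. By Cartier duality this is a bilinear form $b:W\times U\to k$. Condition \eqref{a4} forces $b$ to be alternating on $U\times U$, and then the bicharacter given by $b/2$ is an admissible $\gamma$. Any other choice differs from it by a symmetric 2-cocycle. Such a cocycle is a coboundary, since the corresponding twisted group algebra is commutative and so has a character.

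Send $(U,W,b)$ to $\{(v,\xi)\in U\oplus V^*\mid \xi|_W=b(-,v)\}$. This gives a bijection between isomorphism classes of simple commutative algebras in $\Z(G,1)$ and isotropic subspaces $E\subset V\oplus V^*$ for the quadratic form $\xi(v)$. The algebra has dimension $p^{\dim E}$. It is Lagrangian when $\dim E=\dim V$, and by theorem \ref{sep} it is etale only when $E=0$. For $\dim V\geq2$ there are infinitely many algebras which are neither.

\medskip
\noindent{\bf The cyclic group of order four over $\mathbb R$.}
Let the generator of $G=\mathbb Z/4$ act on $A=\mathbb C$ by complex conjugation. This is the etale algebra with $Y=\Spec\mathbb C$ and trivial $F$. By proposition \ref{loc1}, its local modules form two copies of the category of modules over
$$\mathbb C\rtimes\mathbb Z/4\simeq M_2(\mathbb R)\times\mathbb H.$$
Suppose that this category were $\Z(H,\beta)$ for a real group scheme $H$. Its complexification is $\Z(\mathbb Z/2,1)$, of dimension $4$, so $H=\mathbb Z/2$. But $\Z(\mathbb Z/2,\beta)$ is the category of modules over a product of two algebras of dimension two, and has no simple object with endomorphism ring $\mathbb H$. So the groupoid in theorem \ref{local} cannot be replaced by a group scheme.

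\medskip
\noindent{\bf The dihedral group of order eight.}
Let $k=\mathbb C((x))((y))((z))$, whose absolute Galois group is $\widehat{\mathbb Z}^3$. The quotient of $\ok^*$ by the roots of unity is uniquely divisible, so
$$H^3(k,\Gm)=H^3(\widehat{\mathbb Z}^3,\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z.$$
The element $\xi$ of order two is the image of the product of Kummer classes $(x)\cup(y)\cup(z)\in H^3(k,\mathbb Z/2)$.

The dihedral group $G$ of order eight is the central extension of $Q=(\mathbb Z/2)^2$ by $\mathbb Z/2$ whose class is the product of the two coordinate characters. It acts through $Q$ on the $Q$-torsor $Y=\Spec k(\sqrt x,\sqrt y)$. The extension class pulls back to $(x)\cup(y)$ along $\Spec k=[Y/Q]\to BQ$. It vanishes on $BG$, so $(x)\cup(y)$ vanishes on $[Y/G]$, and hence so does $\xi$.

By theorems \ref{sep} and \ref{lagr}, $\Z(G,1)$ contains an etale Lagrangian algebra $L$ with $o(L)=\xi\neq0$. Thus over this field the description of Lagrangian algebras by coboundaries misses some of them, even if subgroups are replaced by arbitrary homogeneous spaces.

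\end{document}
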